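\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\ulocal}{\mathsf{ULOCAL}}
\newcommand{\toast}{\mathsf{TOAST}}
\newcommand{\ffiid}{\mathsf{ffiid}}
\newcommand{\PM}[1]{\operatorname{PM}^{#1}_{\boxtimes}}

\title{Short Proofs of the Time Hierarchy for Finitary Factors on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
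Greb\'ik and Rozho\v{n} studied how fast the coding radius can decay when a finitary factor of iid solves a locally checkable problem on $\Z^d$. We give short proofs of the three theorems that form their time hierarchy:
\begin{enumerate}
\item[(a)] \emph{speed-up}: a tail below $c\,r^{-(d-1)}$ can be improved to a tower-type tail,
\item[(b)] \emph{toast}: a toast can be built with tail $r^{-1+o(1)}$,
\item[(c)] \emph{intermediate problems}: for $1\le j\le d-1$, some problem has optimal tail $r^{-j+o(1)}$.
\end{enumerate}
The main theorem is (a). We prove it without tilings and without the Lov\'asz local lemma: after a derandomization by averaging, each ball contains too few undecided vertices to form a path across it. In (c), the simpler argument also reduces the error factor from $2^{O(\sqrt{\log r})}$ to a power of $\log r$, which answers part of a question of Greb\'ik and Rozho\v{n}.
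\end{abstract}

\section{Introduction}

This paper concerns local problems on the grid $\Z^d$, such as colorings and matchings, and the distance at which a vertex has to look in order to find its part of a solution. We first recall the setting and the known results, and then explain what is simpler in our proofs.

\paragraph{Finitary Factors and Distributed Algorithms}
Give each vertex an independent random seed. In a \emph{finitary factor of iid}, or \emph{uniform local algorithm}, a vertex reads the seeds around it up to a random radius $R$ and then commits to an output. Holroyd, Schramm and Wilson \cite{HSW17} showed that for $d\ge2$ the best possible tail of $R$ is the reciprocal of a tower function for $4$-coloring, and a power law for $3$-coloring. They asked which other tails occur. Tower-type tails correspond to $O(\log^* n)$ rounds in the $\local$ model of distributed computing \cite{Lin92}.

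\paragraph{The Time Hierarchy}
Greb\'ik and Rozho\v{n} \cite{GR23} proved that no optimal tail lies between the tower-type tails and $c\,r^{-(d-1)}$. Their proof of this speed-up theorem adapts arguments of \cite{CP17,FG17}. It tiles the grid with almost regular boxes using a theorem of Gao and Jackson \cite{GJ15}, attaches a bad event to the boundary of each box, and solves the resulting instance of the Lov\'asz local lemma. They complemented it with two multiscale constructions, both based on the independent set algorithm of Ghaffari \cite{Gha16}. We are not aware of later proofs of these three results.

\subsection{Our Contribution}

We prove all three results in their full generality, including problems with inputs. The only outside result used in the proofs is the classical algorithm for distance coloring (Fact~\ref{fact:coloring}).

\begin{itemize}
\item $\ulocal(o((1/\eps)^{1/(d-1)}))=\ulocal(O(\log^*1/\eps))$.\quad
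This is the main theorem, \cite[Theorem~3.4]{GR23}, proved here as Theorem~\ref{thm:speedup}. We only count the vertices that have not halted by radius $r$. The exponent $d-1$ comes from comparing the length $r$ of a path with the volume $r^d$ of a ball. Since a count is additive, linearity of expectation replaces the local lemma. No boxes or boundaries are needed.

\item $\toast\subseteq\ulocal((1/\eps)\,2^{O(\sqrt{\log1/\eps})})$.\quad
This is \cite[Theorem~4.5]{GR23}, proved here as Theorem~\ref{thm:toast}. Local minima of the seeds replace maximal independent sets, and a count of pairs replaces the volume estimates for Voronoi cells.

\item $\PM{d}\in\ulocal((1/\eps)^{1/(d-1)}(\log1/\eps)^{O(1)})$.\quad
Here $\PM{d}$ is a perfect matching problem which shows that the exponent in the speed-up is optimal. Theorem~\ref{thm:matching} strengthens \cite[Theorem~6.2]{GR23} and answers the second half of Question~3 in \cite[Section~8]{GR23}.
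\end{itemize}

\subsection{Roadmap}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:speedup} proves the main theorem and uses nothing from the later sections. Sections~\ref{sec:toast} and~\ref{sec:inter} give the two constructions, and Section~\ref{sec:open} lists open questions. Each of Sections~\ref{sec:speedup}--\ref{sec:inter} ends with the sources of its ideas.

\section{Preliminaries}\label{sec:prelim}

We write $|u-v|$ for the graph distance in $\Z^d$. The sets $B(v,r)$ and $B(A,r)$ consist of the vertices within distance $r$ of a vertex $v$ and of a set $A$. Note that $|B(v,r)|\le(3r)^d$ for $r\ge1$. All rules commute with translations, and ties are broken lexicographically. A rule has \emph{radius} $r$ if its value at $v$ depends only on the data in $B(v,r)$.

\subsection{LCL Problems and Uniform Algorithms}

\begin{definition}[Locally checkable problem \cite{NS95}]
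An \emph{LCL} $\Pi=(\Sigma_{in},\Sigma_{out},t,\mathcal P)$ consists of finite input and output alphabets, an integer $t\ge1$, and a set $\mathcal P$ of allowed input--output patterns on a ball of radius $t$. The \emph{constraint at $v$} says that the pattern on $B(v,t)$ is allowed. Given an input $\Z^d\to\Sigma_{in}$, a \emph{solution} is a labeling $\Z^d\to\Sigma_{out}$ that satisfies all constraints.
\end{definition}

\begin{definition}[Uniform algorithm]
Every vertex has an independent uniform \emph{seed} in $[0,1]$. In a \emph{uniform algorithm} $\fA$, each vertex $v$ halts at some radius $R_v$ and produces an output. The event $R_v\le r$, and the output on this event, are given by a Borel rule of radius $r$ applied to the input and the seeds. We say that $\fA$ \emph{solves} $\Pi$ if, for every input, almost surely all vertices halt and their outputs form a solution. The \emph{tail} of $\fA$ is
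\[
p_\fA(r)=\sup_{\text{inputs}}\Prob(R_0>r).
\]
\end{definition}

Measurable rules can be made Borel by a change on a null set, so nothing is lost by this convention. We write $\Pi\in\ulocal(T(\eps))$ if some $\fA$ solves $\Pi$ with $p_\fA(T(\eps))\le\eps$ for all small $\eps$. We write $\Pi\in\ffiid$ if some $\fA$ solves $\Pi$ with $p_\fA(r)\to0$. The class $\local(O(\log^*n))$ consists of the LCLs that can be solved on large $n$-vertex tori by a deterministic rule of radius $O(\log^*n)$, given unique identifiers of size $n^{O(1)}$.

\subsection{Distance Colorings}

A \emph{distance-$\ell$ coloring} gives different colors to distinct vertices at distance at most $\ell$.

\begin{fact}[{\cite[Corollary~10]{HSW17}, \cite{Lin92}}]\label{fact:coloring}
For every $d$ and $\ell$ there is $m$ such that the problem of distance-$\ell$ coloring with $m$ colors is in $\ulocal(O(\log^*1/\eps))$ and in $\local(O(\log^*n))$.
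\end{fact}

We say that a labeling is \emph{computed from a coloring} if, for some $\ell$, a deterministic rule of finite radius produces it from the input and an arbitrary such coloring. If a solution of $\Pi$ can be computed from a coloring, then $\Pi$ belongs to both classes in Fact~\ref{fact:coloring}. For the first class, take a union bound over the ball that the rule reads. For the second, lift the torus to $\Z^d$.

Given a set $U$ and a distance-$\ell$ coloring, a rule of finite radius finds a maximal subset of $U$ with pairwise distances greater than $\ell$: add vertices greedily, one color class at a time.

\section{The Speed-up Theorem for $\ulocal$}\label{sec:speedup}

\begin{theorem}\label{thm:speedup}
For every $d\ge1$ there is $c_d>0$ with the following property. Let $\fA$ be a uniform algorithm that solves an LCL $\Pi=(\Sigma_{in},\Sigma_{out},t,\mathcal P)$ on $\Z^d$. If
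\[
p_\fA(r)\le\frac{c_d}{t\,r^{d-1}}\qquad\text{for some integer }r\ge2t,
\]
then $\Pi\in\ulocal(O(\log^*1/\eps))$ and $\Pi\in\local(O(\log^*n))$.
\end{theorem}

This contains \cite[Theorem~3.4]{GR23}. For $d\ge2$, the hypothesis there is that $p_\fA(C_{d,t}(1/\eps)^{1/(d-1)})<\eps$ for all small $\eps$, with a suitable constant $C_{d,t}$. Put $C_{d,t}=(c_d/t)^{1/(d-1)}$ and take $\eps=(C_{d,t}/r)^{d-1}$ for a large $r$. For $d=1$, our hypothesis holds whenever $p_\fA(r)\to0$, so $\ffiid=\ulocal(O(\log^*1/\eps))$.

The idea is to stop $\fA$ at radius $r$. On average, the number of undecided vertices in a ball of radius $r$ is then a small multiple of $r$. We fix the seeds so that this holds in every ball. The undecided vertices then form bounded clusters, which we fill in by brute force.

\subsection{Fixing the Seeds}

\begin{lemma}\label{lem:fix}
For every $d$ there is $C_d$ with the following property. Let the \emph{costs} $f_v\in[0,\infty]$, $v\in\Z^d$, be given by a Borel rule of radius $s\ge1$ applied to the input and the seeds. Suppose that $\E f_v\le p$ for every input. Then one can compute from a coloring an assignment of seeds for which
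\[
\sum_{v\in B(u,s)}f_v\le C_d\,s^d\,p\qquad\text{for every }u\in\Z^d.
\]
\end{lemma}

\begin{proof}
Let $K=(9d)^d$. A ball of radius $4s$ is covered by $K$ sets of diameter at most $s$, so it contains at most $K$ vertices with pairwise distances greater than $s$.

Initially all vertices are \emph{free}. In round $i=1,\dots,K$, use a distance-$4s$ coloring to find a maximal set $X_i$ of free vertices with pairwise distances greater than $4s$. Each $x\in X_i$ fixes the seeds of all free vertices in $B(x,s)$, which then stop being free. No vertex $v$ is free at the end. Otherwise, maximality gives some $x_i\in X_i\cap B(v,4s)$ for every $i$, and the $K+1$ vertices $x_1,\dots,x_K,v$ have pairwise distances greater than $s$.

We now say how $x\in X_i$ chooses the seeds. Let $g_i(v)$ be the expectation of $f_v$ over the seeds that are still free after round $i$. The choice of $x$ affects $g_i$ only on $B(x,2s)$, and these balls are disjoint. A random choice would preserve each value in expectation, so some choice satisfies
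\[
\sum_{v\in B(x,2s)}g_i(v)\le\sum_{v\in B(x,2s)}g_{i-1}(v).
\]
This condition depends only on the input and the previously fixed seeds in $B(x,3s)$. We select one such choice for each possible view, so the whole procedure is a rule of finite radius.

Enlarge any ball $B(u,a)$ by adding the balls $B(x,2s)$, $x\in X_i$, that meet it. The enlarged set lies in $B(u,a+4s)$, and the sum over it does not increase in round $i$. As costs are nonnegative,
\[
\sum_{v\in B(u,a)}g_i(v)\le\sum_{v\in B(u,a+4s)}g_{i-1}(v).
\]
Apply this $K$ times. Since $g_K(v)=f_v$ and $g_0(v)\le p$, the total cost in $B(u,s)$ is at most $|B(u,s+4Ks)|\,p\le(15K)^ds^dp$.
\end{proof}

\subsection{Proof of the Speed-up}

\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
Call $v$ \emph{fast} if $R_v\le r$, and \emph{slow} otherwise. Call $v$ \emph{stuck} if the outputs of the fast vertices in $B(v,2r)$ have no extension to $B(v,2r)$ that satisfies the constraint at every $w$ with $B(w,t)\subseteq B(v,2r)$. With random seeds this has probability $0$, because the full output of $\fA$ is such an extension.

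Let $f_v=\infty$ if $v$ is stuck. Otherwise let $f_v=1$ if $v$ is slow and $f_v=0$ if $v$ is fast. This rule has radius $3r$, and $\E f_v\le p_\fA(r)$. Fix the seeds by Lemma~\ref{lem:fix} with $s=3r$, and put $c_d=1/(2\cdot3^dC_d)$. Then no vertex is stuck, and every ball $B(u,r)$ contains at most
\[
C_d(3r)^d\,p_\fA(r)\le\frac r{2t}
\]
slow vertices.

Join two slow vertices if their distance is at most $2t$, and call the resulting components \emph{clusters}. The cluster of a slow vertex $u$ lies in $B(u,r)$, since a path in the cluster from $u$ to the outside of $B(u,r)$ would first visit more than $r/(2t)$ slow vertices inside it.

Fast vertices keep their outputs. Each cluster takes its lexicographically first vertex $u$, takes the first extension on $B(u,2r)$ witnessing that $u$ is not stuck, and copies its own outputs from that extension. This labeling is computed from a coloring.

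It remains to check the constraint at an arbitrary vertex $w$. The ball $B(w,t)$ meets at most one cluster. If it meets none, the constraint holds because $w$ is not stuck. If it meets the cluster with first vertex $u$, then $B(w,t)\subseteq B(u,r+2t)\subseteq B(u,2r)$. On $B(w,t)$ our labeling agrees with the extension chosen by that cluster, so the constraint holds again.
\end{proof}

Fixing the seeds and then filling in bounded regions is also the plan in \cite{GR23}, where the regions are boxes chosen in advance. Here they are whatever clusters remain, as in the shattering method \cite{Bec91,BEPS16}. Lemma~\ref{lem:fix} is a ball-by-ball form of the distributed method of conditional expectations of Ghaffari, Harris and Kuhn \cite{GHK18}. Chang, Dani and Hayes \cite{CDH24} use that method in a related way on graphs of bounded growth.

\section{$\toast$: A Uniform Construction}\label{sec:toast}

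A \emph{$q$-toast} is a family of finite connected subsets of $\Z^d$, called \emph{pieces}, such that any two vertices lie in a common piece and the boundaries of distinct pieces are at distance greater than $q$. An LCL is in the class $\toast$ if, for some $q$, a fixed rule solves it along every $q$-toast by labeling the pieces from the inside out. The rule sees one piece, its input and the labels already placed in it, and it labels the rest of that piece.

\begin{theorem}\label{thm:toast}
For every $q\ge1$, a $q$-toast can be constructed by a uniform algorithm with tail $2^{O(\sqrt{\log r})}/r$, in the sense that each vertex finds the smallest piece containing it and all pieces inside that one. Consequently,
$\toast\subseteq\ulocal\big((1/\eps)\,2^{O(\sqrt{\log1/\eps})}\big)$.
\end{theorem}

The second statement follows from the first, because these pieces and their input determine the output of the vertex. Constants in this section depend on $d$ and $q$.

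\subsection{Random Nets}

An \emph{$r$-cube} is a translate of $\{0,\dots,r-1\}^d$. Let $X(r)$ be the set of vertices $x$ that have the least seed in some $r$-cube with a corner at $x$. This is a rule of radius $dr$, and $\Z^d=X(1)\supseteq X(2)\supseteq\cdots$.

\begin{lemma}\label{lem:net}
Every vertex is within distance $dr$ of $X(r)$. For $x\ne y$ we have
\[
\Prob(x,y\in X(r))\le2^{d+1}r^{-2d}.
\]
\end{lemma}

\begin{proof}
Let $x$ have the least seed in $v+\{-r,\dots,r\}^d$. Some $r$-cube with a corner at $x$ fits inside this set, so $x\in X(r)$, and $|x-v|\le dr$.

If $x,y\in X(r)$ and $x$ has the smaller seed, then for one of the at most $2^d$ $r$-cubes $Q$ with a corner at $y$, we have $x\notin Q$, and $x$ and $y$ have the least and second least seeds in $Q\cup\{x\}$. For each $Q$ this has probability at most $r^{-2d}$. The other order is symmetric.
\end{proof}

\subsection{Proof of the Construction}

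We build nested partitions, and make each piece a union of cells of one partition that lies well inside a cell of the next.

\begin{proof}[Proof of Theorem~\ref{thm:toast}]
Split each seed into a sequence of independent seeds. Put $r_k=2^{k^2}$, and for $k\ge1$ let $X_k$ be the set $X(r_k)$ formed from the $k$-th seeds. Let $\pi_k(v)$ be the point of $X_k$ nearest to $v$. Let $\phi_0$ be the identity and $\phi_k=\pi_k\circ\phi_{k-1}$, so that $|\phi_k(v)-v|\le2dr_k$. A \emph{$k$-cell} is a connected component of a fiber of $\phi_k$. It has diameter at most $4dr_k$ and lies in a single $(k+1)$-cell.

\paragraph{The pieces}
Put $s_k=6dr_{k-1}+q+1$. The \emph{core} of $x\in X_k$ is
\[
C(x,k)=\{v:\ |v-x|+2s_k<|v-y|\text{ for all }y\in X_k\setminus\{x\}\}.
\]
A step from $v$ towards $x$ preserves these inequalities, so the core is connected. Also $\pi_k=x$ on $B(C(x,k),s_k)$. For each nonempty core, let the piece $D(x,k)$ be the union of the $(k-1)$-cells that meet it, and call $k$ its \emph{level}. This set is finite and connected. If $w\in B(D(x,k),q+1)$, then $\phi_{k-1}(w)$ is within distance $s_k$ of the core, so $\phi_k(w)=x$. Thus $B(D(x,k),q+1)$ lies in a single $k$-cell.

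It follows that for distinct pieces $E$ and $D$ of levels $j\le k$,
\begin{equation}\label{eq:laminar}
B(E,q+1)\subseteq D\qquad\text{or}\qquad B(E,q+1)\cap D=\emptyset .
\end{equation}
Indeed, if $j=k$, the two sets lie in different fibers of $\phi_k$. If $j<k$, then $B(E,q+1)$ lies in one $(k-1)$-cell, while $D$ is a union of such cells. By \eqref{eq:laminar}, the boundaries of distinct pieces are at distance greater than $q$.

\paragraph{Covering}
If $v$ lies in no core of level $k$, then there are distinct $x,y\in X_k$ with
\[
|v-x|\le dr_k\qquad\text{and}\qquad|v-x|\le|v-y|\le|v-x|+2s_k.
\]
There are $O(r_k^d\cdot s_kr_k^{d-1})$ candidate pairs. By Lemma~\ref{lem:net}, the event has probability at most $Ar_{k-1}/r_k$ for a constant $A$. These events are independent for different $k$, so
\begin{equation}\label{eq:cover}
\Prob(v\text{ lies in no piece of level at most }k)\le A^k/r_k .
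\end{equation}
Hence almost surely every vertex is covered. Given a piece $E$, take a piece that contains a vertex outside $E$ and adjacent to it. By \eqref{eq:laminar}, this piece contains $B(E,q+1)$. Repeating this shows that every finite set lies in a piece, so we have a $q$-toast.

\paragraph{Uniform complexity}
By \eqref{eq:laminar}, the pieces strictly inside a given piece have lower levels. So if $v$ lies in a piece of level at most $k$, it finds all that is required within distance $A'r_k$, for a constant $A'\ge1$. For $A'r_k\le r<A'r_{k+1}=A'2^{2k+1}r_k$, the bound \eqref{eq:cover} gives a tail of at most $2^{O(k)}/r$ at $r$. Finally, $k\le\sqrt{\log_2r}$.
\end{proof}

The scales $r_k$, the shrinking of Voronoi cells and the telescoping product \eqref{eq:cover} come from \cite{GR23}. Nested partitions derived from Voronoi cells are a standard tool, see for example \cite{Tim09}. The gap between the nearest and second nearest centers is used in a similar way by Miller, Peng and Xu \cite{MPX13}.

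\section{Intermediate Problems}\label{sec:inter}

The LCL $\PM{d}$ asks for a partition of $\Z^d$ into pairs of vertices at distance at most $2$.

\begin{theorem}\label{thm:matching}
Let $d\ge2$. Some uniform algorithm solves $\PM{d}$ with tail $O((\log r)^{4d}/r^{d-1})$. Every uniform algorithm that solves it has tail $\Omega(1/r^{d-1})$.
\end{theorem}

We build sparser and sparser subgraphs of the grid that preserve distances between net points up to a constant factor. They define a forest, and the matching is read off from parities in that forest.

\begin{proof}
There is no solution on a torus with an odd number of vertices, so $\PM{d}\notin\local(O(\log^*n))$. The lower bound therefore follows from Theorem~\ref{thm:speedup}. We turn to the upper bound.

\paragraph{The subgraphs}
Let $X_k=X(2^k)$, now formed from the same seeds for all $k$, so that $\Z^d=X_0\supseteq X_1\supseteq\cdots$. Put $h_k=d2^k$ and $L_k=3k^2h_k$. Let $G_0$ be the whole grid. For $k\ge1$ and each pair of distinct $x,y\in X_k$ with $|x-y|\le L_k$, choose the lexicographically first shortest path between them in $G_{k-1}$. Let $G_k$ be the union of these paths. We claim that $G_k$ contains $X_k$ and that
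\begin{equation}\label{eq:stretch}
\operatorname{dist}_{G_k}(x,y)\le|x-y|\prod_{j=1}^k(1+2/j^2)\qquad\text{for }x,y\in X_k .
\end{equation}
This is clear for $k=0$. For the induction step, mark every $(k^2h_k)$-th vertex on a geodesic from $x$ to $y$ in $\Z^d$, and move each mark to a point of $X_k$ within distance $h_k$. This gives a chain from $x$ to $y$ in $X_k$ with steps at most $L_k$ and total length at most $(1+2/k^2)|x-y|$. Each step is joined in $G_k$ by a shortest path of $G_{k-1}$, and the claim follows.

The products in \eqref{eq:stretch} are bounded, so the paths forming $G_k$ have length $O(L_k)$. Since $L_1+\dots+L_k\le2L_k$, the graph $G_k$ is given by a rule of radius $O(L_k)$. By translation invariance, $\Prob(0\in G_k)$ is at most the expected total number of vertices on the chosen paths that have $0$ as an endpoint. Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:density}
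\Prob(0\in G_k)=O\big(L_k^d\cdot2^{-2dk}\cdot L_k\big)=O\big(k^{4d}/L_k^{d-1}\big).
\end{equation}

\paragraph{The forest}
By \eqref{eq:density}, almost surely every vertex $v$ has a \emph{level}, the least $k$ with $v\notin G_k$. Such a vertex is within distance $O(L_k)$ of $X_k$ in $G_{k-1}$. Indeed, it can reach $X_{k-1}$ along one of the paths forming $G_{k-1}$ (or is already there, if $k=1$), and then continue to $X_k$ by Lemma~\ref{lem:net} and \eqref{eq:stretch}. Let the \emph{parent} of $v$ be its first neighbor in $G_{k-1}$ that is closer to $X_k$ in that graph.

As we follow parents, the level never decreases, and it stays equal to $k$ for only $O(L_k)$ steps. So there are no cycles, and the descendants of a vertex of level at most $k$ are all within $O(L_k)$ steps of it. They are determined by the seeds within distance $O(L_k)$.

\paragraph{The matching}
Call a vertex \emph{odd} or \emph{even} according to the number of its descendants, including itself. Every vertex $u$ pairs up its odd children in lexicographic order. If one is left over, which happens exactly when $u$ is even, it is paired with $u$. Thus every even vertex is paired with a child, and every odd vertex with a sibling or with its parent. This solves $\PM{d}$.

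If $B(v,1)$ avoids $G_k$, then $v$ and its parent have level at most $k$, so $v$ finds its partner within radius $O(L_k)$. By \eqref{eq:density}, this fails with probability $O(k^{4d}/L_k^{d-1})$. The bound for all $r$ follows because $2^k\le L_k$ and $L_{k+1}\le8L_k$.
\end{proof}

\begin{corollary}
For $1\le j\le d-1$, some LCL on $\Z^d$ can be solved with tail $O((\log r)^{4j+4}/r^j)$, while every uniform algorithm solving it has tail $\Omega(1/r^j)$.
\end{corollary}

\begin{proof}
As in \cite{GR23}, ask for a solution of $\PM{j+1}$ in each translate of $\Z^{j+1}\times\{0\}^{d-j-1}$. For the upper bound, treat these slices separately. For the lower bound, an algorithm on $\Z^d$ gives one on $\Z^{j+1}$ with no larger tail: let the seed at $v$ encode all seeds in $\{v\}\times\Z^{d-j-1}$.
\end{proof}

Nested networks of shortest paths, along which a parity defect is pushed to infinity, are the idea of \cite{GR23}. The logarithmic factor comes from joining net points up to about $k^2$ times their spacing, which keeps the total stretch bounded. Such long connections are familiar from geometric spanners \cite{GGN06}. Matching siblings and parents in a forest appears in \cite{HP03,HPPS09}.

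\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Can the factor $2^{O(\sqrt{\log r})}$ in Theorem~\ref{thm:toast} be replaced by a power of $\log r$? This is the half of Question~3 in \cite[Section~8]{GR23} that we do not address.
\item Can the logarithmic factor in Theorem~\ref{thm:matching} be removed?
\end{enumerate}

\end{document}
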